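# Exponentially small intermode transitions in 1+1 space-time systems, at all times and uniformly in the gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study autonomous linear systems of PDEs in 1+1 dimensions, with analytic coefficients and real modes, in the semiclassical limit $\varepsilon\to0$. At an avoided crossing, a wave packet carried by one mode sheds an exponentially small wave onto another. Joye and Marx computed this wave for a fixed gap, for special patterns of crossings, and for times exponentially large in $1/\varepsilon$. We compute it for all times, including those during which it is created, and for any succession of transversal two-mode avoided crossings. The $L^2$ error is smaller than the natural size of the wave by a factor $\sqrt\varepsilon$. When polarizations and group velocities do not degenerate, the estimate is also uniform in the gap, with no relation imposed between the gap and $\varepsilon$.

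## 1. Introduction

Short waves in a slowly varying medium split into modes which propagate almost independently. This happens in molecular dynamics, waveguides and plasmas. If the medium is analytic, conversion between distinct real modes is exponentially small in the wavelength, and it is strongest at avoided crossings.

For stationary solutions, the complex BKW method gives the conversion amplitudes [J]. Berry [Be] predicted that, in an optimally truncated superadiabatic basis, they switch on like an error function. This was proved for two-level ODEs in [HJ2], [BT].

Less is known about wave packets. Betz, Joye and Teufel [BJT] followed the birth of the reflected wave for the scalar Schrödinger equation. For two-level molecular systems, Betz, Goddard and Teufel [BGT] obtained transition histories by partly formal arguments. Gaps that shrink with $\varepsilon$ are treated in [HJ1], [R], [FL], with errors too large to detect exponentially small waves. For a fixed gap, the converted wave was determined in the scattering limit by Hagedorn and Joye [HJ3]. Joye and Marx [JM] extended this to general $d\times d$ systems
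$$\sum_{l=0}^m\sum_{l'}A_{ll'}(x,\delta)(i\varepsilon\partial_x)^l(i\varepsilon\partial_t)^{l'}\phi=0,\tag{1.1}$$
in which $\delta$ controls the gaps.

Let a packet of energy width $\sqrt\varepsilon$ arrive along mode $j$. Theorem 6.1 of [JM] states that its component along a certain mode $n=\pi(j)$ satisfies, in $L^2(\mathbb R)$,
$$\phi_n=\phi^{\rm free}+O(\varepsilon^pe^{-\alpha_n/\varepsilon})+O(|t|^{-s}),\qquad p<5/4,\quad s<1/2.\tag{1.2}$$
Here $\phi^{\rm free}$ is an explicit free wave whose norm is of order $\varepsilon^{3/4}e^{-\alpha_n/\varepsilon}$. Thus (1.2) is informative only for $|t|\ge e^{c/\varepsilon}$. It also requires $\varepsilon<\varepsilon_0(\delta)$, short-range coefficients, and a condition (AC) on the pattern of crossings.

Our aim is to remove these restrictions. The restriction on time cannot be removed for $\phi_n$ itself, which contains a much larger term that travels with the incoming packet (Proposition 7.2). We therefore use an exact decomposition $\phi=\sum_n\phi_n^\sharp$ into superadiabatic components. It is local in $x$ and reduces to that of [JM] at infinity. Our main result, Theorem 6.1, gives explicit waves $\phi_n^{\rm app}$ such that
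$$\sup_{t\in\mathbb R}\|\phi_n^\sharp-\phi_n^{\rm app}\|_{L^2(\mathbb R)}\le C\varepsilon^{5/4}e^{-\alpha_n/\varepsilon}.$$
It covers every mode that can be reached through avoided crossings, and it allows long-range coefficients. Under a non-degeneracy condition, $C$ is independent of $\delta$. One formula then holds from almost exact crossings to fixed gaps. We also obtain (1.2) with $p=5/4$, and show that this exponent is optimal. As in [JM], $\delta$ has to be small.

The proof adapts several known tools:

- Nenciu's formal projectors [N];
- reduction to the Landau–Zener model, in the spirit of [S], [CLP], which we carry out in the Nagumo norms of [CRSS];
- a Mehler-type integral for products of parabolic cylinder functions, see for instance [G];
- Stieltjes representations of remainders, as used by Boyd [Bo].

The main point is that optimal truncation commutes with the reduction to the model, up to a relative error $O(\sqrt\varepsilon)$ that is uniform in the gap.

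Section 2 lists the hypotheses. Sections 3 and 4 deal with stationary solutions, and Section 5 with their superpositions. The main theorem is stated in Section 6, and its space-time content is discussed in Section 7. The proofs are collected in Section 8.

## 2. Hypotheses on the operator

As in [JM], the coefficient of $(i\varepsilon\partial_x)^m$ is taken to be invertible, up to $x=\pm\infty$, at the energies considered. Then $e^{-itE/\varepsilon}\psi$ solves (1.1) if and only if $\Psi=((i\varepsilon\partial_x)^l\psi)_{0\le l<m}$ solves
$$i\varepsilon\Psi'=H(x,E,\delta)\Psi,\tag{2.1}$$
where $H$ is the companion matrix. We write $[\Psi]$ for the first $d$ components. The matrix $H$ need not be self-adjoint. Fix $E_0\in\mathbb R$.

**(H1)** $H$ is bounded and holomorphic for $z$ in a strip around $\mathbb R$ and $E$ in a complex neighborhood of $E_0$. It is continuous in $\delta\ge0$ in the sup norm.

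**(H2)** For some $\nu>0$, $\partial_zH=O(\langle z\rangle^{-1-\nu})$ uniformly.

**(H3)** For real $E$, $\delta>0$ and $x\in[-\infty,\infty]$, the eigenvalues $k_1<\dots<k_{md}$ are real and simple. For $(E,\delta)=(E_0,0)$ they are simple on $[-\infty,\infty]$, except at finitely many real points $x_1<\dots<x_{\bar r}$. At each $x_r$ exactly two eigenvalues meet. They are holomorphic there, and their difference has a simple zero.

These conditions follow from the corresponding ones in [JM]. Let $P_l$ be the eigenprojectors and $K_\delta=\sup_{x,E,l}\|P_l\|$, with $x,E$ real. We use one of two further conditions.

**(GV)** $\partial_Ek_l(\pm\infty,E,\delta)\ne0$ for all $l$ and all real $E$ near $E_0$.

**(U)** $\sup_{\delta>0}K_\delta<\infty$, and $|\partial_Ek_l(x,E,\delta)|\ge c>0$ for all $l$, all $\delta>0$, all real $x$ and all real $E$ near $E_0$.

Condition (GV) is that of [JM]. Condition (U) is needed only for uniformity in $\delta$. It holds for Born–Oppenheimer systems above all electronic levels. Indeed, $H=\begin{pmatrix}0&I\\2(E-V)&0\end{pmatrix}$ is then self-adjoint for the metric $2(E-V)\oplus I$, and $\partial_Ek_l=1/k_l$.

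Throughout, $0<\delta\le\delta_0$ and $E$ lies in a compact interval $\Delta$ centered at $E_0$. Both $\delta_0$ and $\Delta$ are small and fixed. In Sections 3, 4 and 8.1–8.3, constants and the smallness threshold for $\varepsilon$ depend on $\delta$ only through an upper bound for $K_\delta$.

## 3. Generalized eigenvectors and their components

Choose eigenvectors $\Phi_l$, real analytic in $E$, with $\Phi_l'=P_l'\Phi_l$ and $|\Phi_l(0,E)|=1$. Set
$$\varphi_l=[\Phi_l],\qquad u_l=e^{-i\int_0^xk_l/\varepsilon}\Phi_l,\qquad u=(u_1,\dots,u_{md}).$$
Let $\mathbf e_l$ be the canonical basis and $\mathbf p_l=\mathbf e_l\mathbf e_l^T$. From now on, $\Psi$ is the solution of (2.1) with $u^{-1}\Psi\to\mathbf e_j$ as $x\to-\infty$. It exists because $u^{-1}\Psi$ satisfies an ODE with integrable coefficients.

### 3.1. Formal projectors

There is a unique formal series $\hat P_l=\sum_k\eta^kP_{l,k}$ with
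$$P_{l,0}=P_l,\qquad\hat P_l^2=\hat P_l,\qquad i\eta\hat P_l'=[H,\hat P_l],$$
and $\sum_l\hat P_l=I$ [N]. Its coefficients are computed recursively from derivatives of $H$ at $x$. Near $x_r$, we label the upper and lower of the two nearly crossing modes by $+$ and $-$.

**Lemma 3.1.** *There are disjoint compact intervals $J_r$ centered at $x_r$, and a constant $C_0$ independent of $\delta$, with the following properties for $(E,\delta)$ near $(E_0,0)$.*

1. *Outside the interiors of the $J_r$, $\|P_{l,k}\|+\|P_{l,k}'\|\le C_0^kk!\langle x\rangle^{-1-\nu}$ for $k\ge1$.*
2. *On a disc around $J_r$ there are formal series $W,y,\kappa,\kappa_n,b,c$, with $b,c$ independent of $x$, such that*
$$i\eta W'=HW-WB,\qquad B=\left(\kappa+y'\begin{pmatrix}y&b\\c&-y\end{pmatrix}\right)\oplus\operatorname{diag}(\kappa_n).\tag{3.1}$$
*The $k$-th coefficients of these series, of $W^{-1}$ and of their $x$-derivatives are holomorphic in $(x,E)$, continuous in $\delta$, and bounded by $C_0^{k+1}k!$.*
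3. *For real $E$ and $\delta>0$, $y_0$ is real on $J_r$ and univalent, $y_0'\ge1/C_0$, and $b_0c_0>0$. At $(E_0,0)$, $y_0(x_r)=b_0c_0=0$.*

Put $y_r=y_0$, $\mu_r=\sqrt{b_0c_0}$ and $\gamma_r=\pi\mu_r^2/2$. Then $k_\pm=\kappa_0\pm y_r'\sqrt{y_r^2+\mu_r^2}$. These modes meet at $z_r=y_r^{-1}(i\mu_r)$ and at $\bar z_r$. The dispersion relation determines $y_r$ and $\gamma_r$, through
$$\int_{z_r}^x(k_+-k_-)\,dz=2\int_0^{y_r(x)}\sqrt{s^2+\mu_r^2}\,ds-i\gamma_r.$$
Continuing $u_-$ clockwise around $z_r$ gives $\tau_{+-}u_+$. Continuing $u_+$ anticlockwise around $\bar z_r$ gives $\tau_{-+}u_-$. This defines the complex BKW factors $\tau_{+-},\tau_{-+}$ of [J], [JM].

### 3.2. The decomposition

A constant $\Gamma>0$, depending only on $C_0$, is fixed in Section 8.3. We shrink $\Delta$ and $\delta_0$ so that $\sum_r\gamma_r\le\Gamma/2$. Write $f^{<N}=\sum_{k<N}\varepsilon^kf_k$, and let
$$M=\lfloor2\Gamma/\varepsilon\rfloor,\qquad N_r=\lceil\gamma_r/\varepsilon\rceil.$$
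For the two crossing modes on $J_r$, set
$$\Pi_\pm=\tfrac12\big(I\pm(\hat P_+-\hat P_-)^{<N_r}\big)(\hat P_++\hat P_-)^{<M}.\tag{3.2}$$
In all other cases set $\Pi_n=\hat P_n^{<M}$. Then $\sum_n\Pi_n=I$ exactly. The choice $M=N_r=1$ would give the projectors $P_n$ used in [JM].

An *itinerary* from $j$ to $n$ is a sequence $\omega=(\omega_0=j,\dots,\omega_{\bar r}=n)$ in which, for each $r$, either $\omega_r=\omega_{r-1}$ or $\{\omega_{r-1},\omega_r\}$ is the pair meeting at $x_r$. In the second case we write $r\in\omega$. Let $\tau_\omega$ be the product of the corresponding factors $\tau$, and define
$$\gamma_\omega=\sum_{r\in\omega}\gamma_r,\qquad\Gamma_n=\min\big(\Gamma,\min_\omega\gamma_\omega\big),\qquad w_n=e^{-\Gamma_n/\varepsilon}.$$

## 4. BKW analysis at the avoided crossings

### 4.1. The Landau–Zener profile

Consider $i\partial_YV=AV$, where $A=Y\sigma_3+\beta\sigma_1$, $\beta>0$, and $\sigma_1,\sigma_3$ are Pauli matrices. Write $(Y,\beta)=q(\cos\psi,\sin\psi)$ with $0<\psi<\pi$, and set
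$$\xi_+=\begin{pmatrix}\cos\frac\psi2\\ \sin\frac\psi2\end{pmatrix},\quad\xi_-=\begin{pmatrix}-\sin\frac\psi2\\ \cos\frac\psi2\end{pmatrix},\quad\Theta=\int_0^Yq\,dY,\quad v=(\xi_+,\xi_-)e^{-i\Theta\sigma_3},\quad\lambda=\frac{\pi\beta^2}2.$$
For $s=\pm$, let $V^s$ be the matrix solution with $v^{-1}V^s\to I$ as $Y\to s\infty$. Its entries are parabolic cylinder functions. Put $S=(V^+)^{-1}V^-$.

Let $\Sigma_k(Y,\beta)$ be the coefficients of $\hat P_+-\hat P_-$ for the matrix $A$. They are homogeneous of degree $-2k$. For the model we write $\Sigma^{<N}=\sum_{k<N}\Sigma_k$. The transition profiles are
$$\mathcal M_\pm(Y,\beta)=\tfrac12v^{-1}\big(I\pm\Sigma^{<\lceil\lambda\rceil}\big)V^-,\qquad\mathcal E(Y)=\tfrac12\big(1+\operatorname{erf}(2Y/\sqrt\pi)\big).$$

**Lemma 4.1.** *Let $\beta_0>0$, $sY_0\ge0$, $\lambda_0=\pi\beta_0^2/2$ and $\Lambda=(1+Y_0^2+\beta_0^2)^{1/2}$. At $(Y_0,\beta_0)$,*
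$$v^{-1}V^s=I+O(\Lambda^{-2}),\qquad S_{-+}=-S_{+-}=e^{-\lambda},\qquad S_{\pm\pm}=1+O(\langle\beta_0\rangle^{-2}).\tag{4.1}$$
*Fix $L>0$ and suppose $\lambda_0>1$. Put $N=\lceil\lambda_0\rceil$ and $\mathfrak e=\Lambda^{-1}\langle Y_0\rangle^{-3/4}$. On the complex polydisc*
$$|Y-Y_0|,\ |\beta-\beta_0|\le\min(L/\Lambda,1/10),$$
*$V^s$ and $S$ are holomorphic, $v^{\pm1}$ are bounded, (4.1) holds, and*
$$\|\Sigma_k\|\le C\,4^{N-k}e^{-\lambda_0}\mathfrak e\qquad(1\le k\le N),\tag{4.2}$$
$$\Xi^s:=\tfrac12e^{\lambda}\big((V^s)^{-1}\Sigma^{<N}V^s-\sigma_3\big)=s\,\mathcal E(-|Y_0|)\,\sigma_1+O(\mathfrak e).\tag{4.3}$$
*The constants depend only on $L$.*

### 4.2. The stationary solution

Given a $2\times2$ matrix $X$ and a crossing $r$, let $X^\tau$ be obtained by multiplying each off-diagonal entry $X_{\rho\rho'}$ by $\tau_{\rho\rho'}/S_{\rho\rho'}$, with $\beta=\mu_r/\sqrt\varepsilon$. Let $T_r$ act as $S^\tau$ on the crossing modes and as the identity on the others. Define
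$$a^{(r)}=T_r\cdots T_1\mathbf e_j.$$
Set $a(x)=a^{(r)}$ when exactly $r$ of the intervals $J_1,\dots,J_{\bar r}$ lie entirely to the left of $x$.

For a crossing mode $n=\pm$ on $J_r$, let $\mathsf M_n=\mathcal M_\pm^\tau(y_r/\sqrt\varepsilon,\mu_r/\sqrt\varepsilon)$, extended by zeros. Otherwise let $\mathsf M_n=\mathbf p_n$. Finally put
$$\varepsilon_*=\varepsilon^{3/4}+\max_r\frac{\varepsilon}{\mu_r+\sqrt\varepsilon}\le2\sqrt\varepsilon.$$

**Proposition 4.1.** *For every $n$,*
$$\Pi_n\Psi=u\,\mathsf M_n\,a+w_n(ug+R),$$
*where $|g|\le C\varepsilon_*$, $|R|\le C\sqrt\varepsilon$ and $\|R\|_{L^2_x}\le C\varepsilon^{3/4}$. Apart from jumps at the ends of the $J_r$ and at the zeros of the $y_r$, $|\partial_xg|\le C\varepsilon\langle x\rangle^{-1-\nu}$.*

## 5. Solutions of the time-dependent equation

For $Q\in L^2(\Delta)$, the function $\phi=\int_\Delta Qe^{-itE/\varepsilon}[\Psi]\,dE$ solves (1.1). Define
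$$\phi_n^\sharp=\int_\Delta Qe^{-itE/\varepsilon}[\Pi_n\Psi]\,dE,\qquad\phi_n^{\rm app}=\int_\Delta Qe^{-itE/\varepsilon}[u\mathsf M_na]\,dE.$$
Then $\phi=\sum_n\phi_n^\sharp$. Replacing $\Pi_n$ by $P_n$ gives the component $\phi_n$ of [JM].

**Lemma 5.1.** *Let $I\subset\Delta$ be an interval of length at most $\sqrt\varepsilon$. There is a set $X_I$, containing the zeros of all $y_r(\cdot,E)$ for $E\in I$, such that*
$$\Big\|\int_If(E)u_l(\cdot,E)\,dE\Big\|_{L^2(\mathbb R\setminus X_I)}\le C\sqrt\varepsilon\,\|f\|_{L^2(I)}.$$
*Under (GV), for fixed $\delta$, $X_I$ is a fixed bounded interval. Under (U), it is a union of $\bar r$ intervals of length $O(\sqrt\varepsilon)$, and the constants are independent of $\delta$.*

## 6. Semiclassical transition asymptotics

The energy densities considered in [JM] are the following.

**(C)** $Q=F(E,\varepsilon)e^{-(G+i\tilde G)/\varepsilon}$, where $F$ is bounded in $C^1(\Delta)$ and $G,\tilde G\in C^3(\Delta)$ are real. Moreover $G\ge0$ vanishes only at $E_0$, and $G''(E_0)>0$.

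**Theorem 6.1.** *Assume (H1)–(H3) and (GV). Partition $\Delta$ into intervals $I$ of length between $\sqrt\varepsilon/2$ and $\sqrt\varepsilon$. For $0<\delta\le\delta_0$ there are $C,\varepsilon_0>0$ such that, for all $\varepsilon\le\varepsilon_0$, all $n$ and all $Q\in L^2(\Delta)$,*
$$\sup_{t\in\mathbb R}\|\phi_n^\sharp-\phi_n^{\rm app}\|_{L^2(\mathbb R)}\le C\varepsilon\sum_I\|Qw_n\|_{L^2(I)}.\tag{6.1}$$
*If (C) holds and $\delta_0$ is small enough, then with $\alpha_n=\min_\Delta(G+\Gamma_n)$,*
$$\sup_{t\in\mathbb R}\|\phi_n^\sharp-\phi_n^{\rm app}\|_{L^2(\mathbb R)}\le C\varepsilon^{5/4}e^{-\alpha_n/\varepsilon}.\tag{6.2}$$
*Under (U), $C$ and $\varepsilon_0$ are independent of $\delta\in(0,\delta_0]$.*

**Remarks.**

i) Neither (AC) nor the genericity condition (H4) of [JM] is used. The gaps may have different orders of magnitude, and several itineraries may interfere.

ii) If no itinerary reaches $n$, then $\phi_n^{\rm app}=0$ and (6.2) is only an upper bound. The hypotheses imply no asymptotic law in that case. For $H=-E+\begin{pmatrix}1&0\\f&-1\end{pmatrix}$, the conversion amplitude is $(i\varepsilon)^{-1}\int fe^{-2ix/\varepsilon}dx$. The Fourier transform of $f$ can be any function that decays exponentially with its derivatives.

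iii) Under (AC), exactly one itinerary leads from $j$ to $\pi(j)$. The itinerary that changes mode at each crossing it meets is monotone, and one that falls behind it cannot catch up.

For a fixed gap the profile simplifies. Let $\mathcal E_r=\mathcal E(y_r(x,E)/\sqrt\varepsilon)$ on $J_r$, with $\mathcal E_r=0$ to the left of $J_r$ and $\mathcal E_r=1$ to its right.

**Corollary 6.1.** *For fixed $\delta$, (6.1) and (6.2) hold with $\phi_n^{\rm app}$ replaced by*
$$\sum_{\omega:\,j\to n}\int_\Delta Q\,\tau_\omega\prod_{r\in\omega}\mathcal E_r(x,E)\;e^{-i(tE+\int_0^xk_n)/\varepsilon}\varphi_n(x,E)\,dE.\tag{6.3}$$

Suppose now that $\delta$ is fixed, (C) holds, and exactly one itinerary leads to $n\ne j$. Write
$$Q\tau_\omega=F\,\mathsf a\,e^{-\mathsf S/\varepsilon},\qquad\operatorname{Re}\mathsf S=G+\gamma_\omega,$$
where $\mathsf a(E)\neq0$ and $\mathsf S(E)$ are independent of $\varepsilon$. Let $E^*$ minimize $\operatorname{Re}\mathsf S$. Let $E_n(k)$ be the inverse of $k_n(+\infty,\cdot)$, and put $k^*=k_n(+\infty,E^*)$. Let $\mathsf L(k)$ be the second-order Taylor polynomial at $k^*$ of $\mathsf S+i\int_0^\infty(k_n-k_n(+\infty))\,dx$, evaluated at $E_n(k)$. The leading term of [JM] is
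$$\phi^{\rm free}=(F\mathsf a)(E^*)\,\varphi_n(+\infty,E^*)\,|E_n'(k^*)|\int_{k_n(+\infty,\Delta)}e^{-(\mathsf L(k)+itE_n(k)+ikx)/\varepsilon}dk.$$

**Corollary 6.2.** *In this setting, assume also that $H-H(\pm\infty)=O(|z|^{-5/2})$ as $\operatorname{Re}z\to\pm\infty$, which holds in [JM]. Then*
$$\|\phi_n^\sharp-\phi^{\rm free}\|_{L^2}\le C\varepsilon^{5/4}e^{-\alpha_n/\varepsilon}\qquad\text{for }-tE_n'(k^*)\ge C/\varepsilon.$$
*Under the hypotheses of [JM, Theorem 6.1], formula (1.2) holds with $p=5/4$. Both statements fail, for some admissible $F$, if $5/4$ is replaced by a larger exponent.*

## 7. Space-time properties of the converted wave

The wave has a closed form while it is being created. Keep the setting introduced after Corollary 6.1, and let $r$ be the last crossing in $\omega$. Put $\mathsf S_x=\mathsf S+i\int_0^xk_n$. Evaluate the following quantities at $E^*$:
$$t_*(x)=i\partial_E\mathsf S_x\in\mathbb R,\qquad\mathsf s=\partial_E^2\mathsf S_x,\qquad y=y_r,\qquad\dot y=\partial_Ey_r.$$

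**Proposition 7.1.** *Uniformly in $x\in J_r$ and $t\in\mathbb R$, with all functions of $E$ evaluated at $E^*$,*
$$\phi_n^\sharp=F\mathsf a\varphi_n\sqrt{\frac{2\pi\varepsilon}{\mathsf s}}\;e^{-\frac{\mathsf S_x+itE^*}\varepsilon-\frac{(t-t_*)^2}{2\varepsilon\mathsf s}}\;\mathcal E\!\left(\frac{y-i\dot y(t-t_*)/\mathsf s}{\sqrt{\varepsilon\,(1+8\dot y^2/(\pi\mathsf s))}}\right)+O(\varepsilon e^{-\alpha_n/\varepsilon}).$$

The error function thus has a complex argument when the position of the crossing depends on the energy.

The next example shows that $\phi_n^\sharp$ cannot be replaced by $\phi_n$ in Theorem 6.1.

**Proposition 7.2.** *Consider $i\varepsilon(\partial_t+\partial_x)\phi=(f\sigma_3+\delta\sigma_1)\phi$, with $f(x)=\int_0^x(1+s^2)^{-2}ds$, $j=1$ and $Q=e^{-E^2/\varepsilon}$. For fixed $\delta$, small $\varepsilon$ and $t\ge1$,*
$$\|\phi_2(\cdot,t)\|_{L^2}\ge\varepsilon^{3/4}\big(c\,\varepsilon t^{-4}-Ce^{-\gamma_1/\varepsilon}\big).$$

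This system satisfies all the hypotheses of [JM]. For $1\le t\le e^{\gamma_1/(5\varepsilon)}$, its component $\phi_2$ is exponentially larger than the converted wave.

## 8. Technicalities

### 8.1. Proof of Lemma 3.1

Translate $x_r$ to $0$ and work on a small disc $|z|<\ell$. Put $d(z)=\min(\ell/2,\ell-|z|)$ and $|f|_k=\sup d^k|f|$. The formal series with finite norm
$$\|f\|=\sum_kh^k|f_k|_k/k!$$
form a Banach algebra $\mathcal A$. Cauchy's estimate on circles of radius $d(z)/(k+1)$ gives $|f'|_{k+1}\le e(k+1)|f|_k$. Hence $\|\eta f'\|\le eh\|f\|$. Integration from $0$ and the map $f\mapsto(f-f(0))/z$ are bounded independently of $h$. For the latter, use the maximum principle on $|z|\le\ell/2$.

Let $H_*=H(\cdot,E_0,0)$. Write its crossing eigenvalues as $\kappa_*\pm y_*y_*'$, with $y_*$ real, $y_*(0)=0$ and $y_*'(0)>0$. Riesz projectors separate the $2\times2$ block from the other modes. A holomorphic eigenvector, divided by a power of $z$ so that it does not vanish, makes the block triangular. Conjugation by $\begin{pmatrix}1&f\\0&1\end{pmatrix}$ adds $2y_*f$ to the entry $b$, so that entry can be made constant. Thus $W_*^{-1}H_*W_*=B_*$ has the form (3.1), with $c_*=0$.

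Seek $W=W_*(I+X)$, $y=y_*+f$ with $f,f'\in\mathcal A$, $b=b_*+\dot b$, and so on. The linear part of $W_*^{-1}(H_*W-WB)$ is $[B_*,X]-\dot B$. We solve $[B_*,X]-\dot B=R$.

Entries between different blocks are obtained by inverting $\operatorname{ad}B_*$. Traces of blocks determine $\dot\kappa$ and $\dot\kappa_n$. Taking $X$ off-diagonal in the crossing block leaves
$$-y_*'(2y_*X_{21}+\dot c)=R_{21},\qquad(y_*f)'=y_*'b_*X_{21}-\tfrac12(R_{11}-R_{22}),$$
$$y_*'(2y_*X_{12}-\dot b)=R_{12}+b_*f'.$$
These are solved in order, by division with remainder by $y_*$ and by integration. Since $f'=((y_*f)'-y_*'f)/y_*$, no derivative is lost. We obtain a right inverse that is bounded independently of $h$.

Expressing the unknowns through this right inverse turns (3.1) into
$$R=i\eta W_*^{-1}W'+O(\|R\|^2)+O(\|H-H_*\|).$$
For small $h$ and $\|H-H_*\|$, the right side is a contraction of a small ball. The fixed point is holomorphic and Lipschitz in $H$. Its coefficient of order zero is $O(\|H-H_*\|)$. This proves (2), on a smaller disc.

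At order zero,
$$y_0'^2(y_0^2+b_0c_0)=(k_+-k_-)^2/4.$$
Regard this as an equation for the pair $(y_0,b_0c_0)$. Its linearization at $(y_*,0)$ is $(f,\dot m)\mapsto2y_*y_*'(y_*f)'+y_*'^2\dot m$, which is invertible by the same operations. The nearby solution is therefore unique, and hence real. At the real zero of $y_0$ the right side is positive, so $b_0c_0>0$. The rest of (3) follows because $y_0$ is close to $y_*$.

Where the spectrum is simple, the same argument gives a diagonal $B$, and $\hat P_l=W\mathbf p_lW^{-1}$. Compactness of the complement of the interiors of the $J_r$ in $[-\infty,\infty]$ makes the bounds uniform. For a constant matrix, $P_{l,k}=0$ when $k\ge1$. Comparing $H(x+\cdot)$ with the constant $H(x)$, and using Lipschitz dependence and (H2), proves (1). ∎

### 8.2. Proof of Lemma 4.1

The symmetries
$$V^-(Y)=-\sigma_3V^+(-Y)\sigma_1,\qquad\Sigma_k(-Y)=-\sigma_3\Sigma_k(Y)\sigma_3$$
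reduce the proof to $s=+$.

**Step 1: proof of (4.1).** For $Y>0$ and $|\arg\beta|\le\pi/8$, put $f=\beta^2\arctan w+Y^2w$ and
$$\Sigma^+=\frac1{\sqrt\pi}\int_0^\infty e^{-f}\begin{pmatrix}Y&\frac\beta{1+iw}\\ \frac\beta{1-iw}&-Y\end{pmatrix}\frac{dw}{\sqrt w}.$$
Then $i\partial_Y\Sigma^+=[A,\Sigma^+]$. The off-diagonal equations hold under the integral sign. The diagonal ones hold up to the total derivative $\pm2i\partial_w(\sqrt w\,e^{-f})$.

Laplace's method gives $\Sigma^+=A/q+O(|q|^{-2})$ for large $|q|$. The part $w\ge1$ is $O(|q|e^{-c|q|^2})$, uniformly as $Y\downarrow0$. Since $\det\Sigma^+$ is constant, $\Sigma^+$ is an involution.

Its eigenspaces are invariant under the flow. For large $|q|$ they are spanned by $\xi_\rho+O(|q|^{-2})\xi_{-\rho}$. A solution $e^{-i\rho\Theta}\alpha\,(\xi_\rho+O(|q|^{-2})\xi_{-\rho})$ in such an eigenspace satisfies $\alpha'/\alpha=O(|\psi'||q|^{-2})$. Taking $\alpha(+\infty)=1$ constructs $V^+$, holomorphically in $\beta$. This gives the first estimate in (4.1), and $\Sigma^+=V^+\sigma_3(V^+)^{-1}$. For bounded $q$ we continue by the ODE.

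On the polydisc, $\nabla\Theta=O(\Lambda)$, so $v^{\pm1}$ are bounded. The coefficient of the ODE for $v^{-1}V^+$ is $O(1/\Lambda)$. The estimate therefore persists from $Y_0$ to $Y$.

As $Y\downarrow0$, the diagonal of $\Sigma^+$ tends to $e^{-\lambda}\sigma_3$. So the traceless matrix $V^+(0)^{-1}\sigma_3V^+(0)$ has diagonal $e^{-\lambda}\sigma_3$. By the symmetry above, this matrix is $-S\sigma_1$, which gives $S_{+-}$ and $S_{-+}$. Evaluating $S=(V^+)^{-1}V^-$ at $Y=0$ gives the estimate on $S_{\pm\pm}$.

**Step 2: the region $Y_0\ge C_2\beta_0$, with $C_2$ large.** By homogeneity, $\Sigma_k(Y,\beta)=Y^{-2k}\Sigma_k(1,\beta/Y)$. The simple-spectrum case of Section 8.1 gives $\|\Sigma_k\|\le(Ck/|Y|^2)^k$. For $1\le k\le N$ this is $O(e^{-k}\Lambda^{-2})$, which proves (4.2).

We may assume $|\operatorname{Im}\beta^2|\le1$. Conjugation by $V^+(Y')$ then costs a factor $O(Y'/Y_0)$ for $Y'\ge Y_0$. Integrate
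$$\partial_Y\big((V^+)^{-1}\Sigma^{<N}V^+\big)=-i(V^+)^{-1}[A,\Sigma_N]V^+$$
from $+\infty$, where the limit is $\sigma_3$, to $Y_0$ and then to $Y$. Since $N\ge2$, the integral is $O(Y_0^2(CN/Y_0^2)^N)=O(e^{-N}\Lambda^{-2})$. Also $\mathcal E(-Y_0)=O(\mathfrak e)$ here, so (4.3) follows.

**Step 3: a Stieltjes representation.** Now let $0\le Y_0\le C_2\beta_0$. Bounded $N$ is covered by compactness, so take $N$ large. Then $\Lambda\asymp\sqrt N$ and $\mathfrak e\ge cN^{-7/8}$. Put
$$z=Y/\beta,\qquad z_0=Y_0/\beta_0,\qquad\theta(z)=\tfrac4\pi\Theta(z,1),\qquad\mathsf E_{\rho\rho'}=\xi_\rho\xi_{\rho'}^T.$$
On the polydisc, $z-z_0=O(1/N)$ and $\lambda=N+O(1)$.

For real $z$, consider $i\partial_zV=\frac{2\zeta}\pi A(z,1)V$, which is the model when $\zeta=\lambda$. Writing $V=e^{-i\theta\zeta/2}(\alpha_+\xi_++\alpha_-\xi_-)$ gives
$$\alpha_+'=\tfrac12\psi'\alpha_-,\qquad\alpha_-'=i\zeta\theta'\alpha_--\tfrac12\psi'\alpha_+.$$
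For $\operatorname{Im}\zeta\le0$, the Volterra equation from $+\infty$ has kernel bounded by the integrable function $|\psi'|/2$. So the column $V^+_+$ extends holomorphically to that half-plane, continuously up to its boundary. Repeated integration by parts gives a full expansion of $\alpha_\pm$ in powers of $1/\zeta$. The same holds for $V^-_-$. In the upper half-plane it holds for $V^-_+$ and $V^+_-$.

For $|\zeta|\ge\zeta_0$, a large constant, let $\Omega(\zeta)$ be the involution having these columns as eigenvectors, the eigenvalue being the lower index. It is bounded. By uniqueness of the formal projectors, it has the expansion $\sum_k\Sigma_k(z,1)(\pi/2\zeta)^k$ in both half-planes.

Expressing the columns in the basis $V^+$ and using (4.1), we find
$$\Omega-\Sigma^+=\begin{cases}2e^{-\zeta}\big(e^{-i\theta\zeta}\mathsf E_{+-}+O(1/\zeta)\big),&\operatorname{Im}\zeta\le0,\\2e^{-\zeta}\big(e^{i\theta\zeta}\mathsf E_{-+}+O(1/\zeta)\big),&\operatorname{Im}\zeta\ge0,\end{cases}\tag{8.1}$$
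at bounded distance from the positive axis. For instance, the first difference is exactly $-2(S_{+-}/S_{--})V^+\mathbf e_+\mathbf e_-^T(V^+)^{-1}$.

Since $\Omega(-\bar\zeta)=\overline{\Omega(\zeta)}$, the jump across the real axis is
$$\mathcal J:=\Omega(\zeta+i0)-\Omega(\zeta-i0)=2e^{-|\zeta|}\big(e^{i\theta\zeta}\mathsf E_{-+}-e^{-i\theta\zeta}\mathsf E_{+-}\big)+O\big(|\zeta|^{-1}e^{-(1-C/N)|\zeta|}\big).\tag{8.2}$$
Gronwall's lemma on the segment $[z_0,z]$ extends (8.2), and (8.1) at $\zeta=\lambda$, to complex $z=z_0+O(1/N)$. This is the reason for the term $C/N$.

Cauchy's formula outside the circle $|\zeta|=\zeta_0$ gives
$$\Sigma_k(Y,\beta)=\frac{\lambda^{-k}}{2\pi i}\Big(\oint\zeta^{k-1}\Omega\,d\zeta-\int\zeta^{k-1}\mathcal J\,d\zeta\Big),\tag{8.3}$$
$$\Omega(\lambda)-\Sigma^{<N}=\frac{\lambda^{1-N}}{2\pi i}\Big(\int\frac{\zeta^{N-1}\mathcal J}{\zeta-\lambda}d\zeta-\oint\frac{\zeta^{N-1}\Omega}{\zeta-\lambda}d\zeta\Big),\tag{8.4}$$
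where $\int$ runs over real $|\zeta|>\zeta_0$. Both formulas extend to our complex $z$ by analytic continuation.

From (8.2) and (8.3), and since $\theta(z_0)\ge z_0$,
$$\|\Sigma_k\|\le C(k-1)!\,N^{-k}\big((1+kz_0^2)^{-1/2}+k^{-1}\big)\le C\,k!\,N^{-k-1}(N/k)^2\langle Y_0\rangle^{-1}.$$
The inequalities $k!N^{-k}\le Ce^{N-k}\sqrt Ne^{-N}$ and $N/k\le N-k+1$ now give (4.2).

**Step 4: the error function.** Let $\operatorname{Im}\lambda<0$. In (8.4), the circle contributes $O((C/N)^N)$, and so does extending the main term of $\mathcal J$ to $[-\zeta_0,\zeta_0]$. The error term of (8.2) contributes
$$O\big(e^{-N}N^{-1}(\log N+|\operatorname{Im}\lambda|^{-1})\big),$$
because $(\zeta/N)^{N-2}e^{N-(1-C/N)\zeta}$ is bounded on $\zeta>0$ and has integral $O(\sqrt N)$.

On the negative axis, insert $(|\zeta|+\lambda)^{-1}=\int_0^\infty e^{-(|\zeta|+\lambda)w}dw$. The main term then contributes $O(e^{-N}N^{-1/2}|1+i\theta(z_0)|^{-N})=O(e^{-N}\mathfrak e)$.

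On the positive axis, insert $(\zeta-\lambda)^{-1}=-i\int_0^\infty e^{i(\zeta-\lambda)w}dw$. Together with (8.1), this yields
$$\Sigma^{<N}-\Sigma^+=2e^{-\lambda}\Big(\mathcal T(\theta)e^{i\theta\lambda}\mathsf E_{-+}+\big(1-\mathcal T(-\theta)\big)e^{-i\theta\lambda}\mathsf E_{+-}+O\big(\mathfrak e/|\operatorname{Im}\lambda|\big)\Big),$$
$$\mathcal T(\theta)=\frac{(N-1)!\,\lambda^{1-N}e^\lambda}{2\pi}\int_\theta^{+\infty}\frac{e^{-i\lambda w}}{(1-iw)^N}\,dw.$$

Put $w=\varsigma/\sqrt N$ and use Stirling's formula. For bounded $w$, the density in $\varsigma$ is
$$(2\pi)^{-1/2}e^{-\varsigma^2/2}\big(1+N^{-1/2}o_3(\varsigma)\big)+O(N^{-1}e^{-c\varsigma^2}),$$
where $o_3$ is an odd cubic polynomial with bounded coefficients. The tail at $w=+\infty$ is exponentially small. Moreover,
$$\theta(z_0)\sqrt{N/2}=\frac{2Y_0}{\sqrt\pi}\big(1+O(\langle Y_0\rangle^2/N)\big),$$
and the left side is at least $2Y_0/\sqrt\pi$. Hence both $\mathcal T(\theta)$ and $1-\mathcal T(-\theta)$ equal
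$$\mathcal E(-Y_0)+O(N^{-1/2}e^{-cY_0^2}+N^{-1})=\mathcal E(-Y_0)+O(\mathfrak e).$$

It follows that the holomorphic function
$$\Sigma^{<N}-\Sigma^+-2e^{-\lambda}\mathcal E(-Y_0)\,v\sigma_1v^{-1}$$
is $O(e^{-N}\mathfrak e/|\operatorname{Im}\lambda|)$. It is Hermitian at real arguments, so this bound also holds for $\operatorname{Im}\lambda>0$.

Multiply it by $(\lambda-\lambda_0)^2-L_1^2$, whose modulus on the circle $|\lambda-\lambda_0|=L_1$ is $2L_1|\operatorname{Im}\lambda|$. For a large constant $L_1$, the maximum principle gives the bound $O(e^{-N}\mathfrak e)$ on the polydisc. Conjugating by $V^+$ proves (4.3). ∎

### 8.3. Proof of Proposition 4.1

**Step 1: preliminaries.** Drop the index $r$. At the zero of $y_0$, $P_+-P_-$ is conjugate by $W_0$ to a block with off-diagonal entries $b_0/\mu$ and $c_0/\mu$. Thus $|b_0|+|c_0|\le C\mu$. After conjugation by a constant diagonal matrix, bounded with its inverse, we may assume $b_0=c_0=\mu$.

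Then $P_\pm=W_0(\xi_\pm\xi_\pm^T\oplus0)W_0^{-1}$, so $\int_{\mathbb R}\|P_l'\|\le C$. By Gronwall's lemma, $u$, $u^{-1}$ and $\Psi$ are bounded.

For a series $f$, let $f_\eta$ be its truncation below order $M$, evaluated at $|\eta|\le8\varepsilon$. A product of at most three of our truncated series has degree below $3M$. Its $k$-th coefficient is $O((C_1k)^k)$, with $C_1$ depending only on $C_0$.

Fix $\Gamma=1/(48eC_1)$, so that $8C_1k\varepsilon\le1/e$ for $k\le3M$. Then $f_\eta=f_0+\eta f_1+O(\varepsilon^2)$. The formal identities hold for the truncations up to $O(e^{-M})$. We call errors $O(\varepsilon e^{-\Gamma/\varepsilon})$ *negligible*.

**Step 2: outside the $J_r$.** We have
$$i\varepsilon\Pi_n'-[H,\Pi_n]=i\varepsilon^MP_{n,M-1}'.$$
Hence $\mathbf c=u^{-1}\Pi_n\Psi$ satisfies
$$\mathbf c'=\mathsf A\mathbf c+O(\varepsilon e^{-\Gamma/\varepsilon}\langle x\rangle^{-1-\nu}).$$
The matrix $\mathsf A$ has zero diagonal. Its other entries are $e^{i\int(k_l-k_{l'})/\varepsilon}$ times amplitudes which, with their derivatives, are $O(\langle x\rangle^{-1-\nu})$.

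Let $\mathsf G$ be off-diagonal with $\mathsf G_{ll'}=\mathsf A_{ll'}/(i(k_l-k_{l'}))$, and put $\tilde{\mathbf c}=(I-\varepsilon\mathsf G)\mathbf c$. Then
$$|\tilde{\mathbf c}'|+|\mathbf c-\tilde{\mathbf c}|\le C\varepsilon\langle x\rangle^{-1-\nu}\big(|\tilde{\mathbf c}|+e^{-\Gamma/\varepsilon}\big).\tag{8.5}$$

**Step 3: reduction on $J_r$.** The matrix $B_\varepsilon$ is Hermitian up to $O(\varepsilon)$, so its propagator is bounded. Up to a negligible error, $W_\varepsilon^{-1}\Psi$ is thus a solution of $i\varepsilon U'=B_\varepsilon U$.

The first-order part of (3.1) reads
$$W_0^{-1}W_0'=iB_1-i[B_0,W_0^{-1}W_1].$$
Consequently, if $\xi$ is a real unit eigenvector of $B_0$, the corresponding $\Phi_l$ is a constant multiple of $e^{-i\int\xi^TB_1\xi}W_0\xi$. For a non-crossing mode, $\Pi_n\Psi$ is therefore a constant multiple of $u_n+O(\varepsilon)$, up to a negligible error.

In Steps 3–5 we restrict to the crossing block. We write $u=(u_+,u_-)$ and let $\mathsf W$ be the first two columns of $W$. The scalar $\kappa$ produces the same factor in the exact and BKW solutions, up to $1+O(\varepsilon)$, so we set $\kappa=0$. Put
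$$Y_0=\frac{y_0}{\sqrt\varepsilon},\quad\beta_0=\frac\mu{\sqrt\varepsilon},\quad\mu_1=\frac{b_1+c_1}2,\quad\Theta_1=y_1\sqrt{y_0^2+\mu^2}+\mu\mu_1\operatorname{arsinh}\frac{y_0}\mu.$$
A subscript $0$ on a model quantity means evaluation at $(Y_0,\beta_0)$. Note that $\sqrt\varepsilon\Lambda\le C$.

One checks that $\xi_\pm^TB_1\xi_\pm=\pm\Theta_1'$. The operation $X\mapsto X^\tau$ is covariant under multiplication of $u_\pm$ by constants. We may therefore normalize so that
$$u=\mathsf W_0v_0\chi,\qquad\chi=e^{-i\Theta_1\sigma_3}=I+O(\sqrt\varepsilon\Lambda).$$
Along the loops of Section 3.1, $\psi\to\psi+\pi$, $\Theta_0\to\pm i\lambda_0-\Theta_0$ and $\Theta_1\to\pm i\pi\mu\mu_1-\Theta_1$. By (4.1), $X^\tau$ is then obtained by multiplying both off-diagonal entries of $X$ by
$$\vartheta=e^{-\pi\mu\mu_1}=1+O(\sqrt\varepsilon\beta_0).$$

Put $S^-=I$ and $S^+=S$. On the half $sY_0\ge0$ of $J_r$,
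$$\mathcal M_\rho=\begin{cases}\mathbf p_\rho\,v_0^{-1}V_0^sS_0^s,&\lambda_0\le1,\\v_0^{-1}V_0^s\big(\mathbf p_\rho+\rho e^{-\lambda_0}\Xi_0^s\big)S_0^s,&\lambda_0>1.\end{cases}\tag{8.6}$$
Let $\varpi_{\rho\rho}=1$ and $\varpi_{\rho,-\rho}=e^{-\lambda_0}$. Lemma 4.1 gives
$$\mathcal M_\rho^\tau\mathbf e_{\rho'}=\mathbf p_\rho(S_0^s)^\tau\mathbf e_{\rho'}+O\big(\varpi_{\rho\rho'}\langle Y_0\rangle^{-7/4}\big).\tag{8.7}$$

Set $\mathfrak r=\sqrt\varepsilon\langle Y_0\rangle^{-3/4}$. Then $\|\mathfrak r\|_{L^2(J_r)}=O(\varepsilon^{3/4})$ and $\sqrt\varepsilon/\Lambda+\varepsilon|\log\varepsilon|=O(\mathfrak r)$. At the ends of $J_r$, $\mathfrak r=O(\varepsilon^{7/8})$.

Write $X\simeq X'$ if $X-X'=ug+O(\mathfrak r)$, with $g=O(\varepsilon_*)$ constant on each half of $J_r$. We claim that the block system has a fundamental matrix $Z$ such that, for $\rho,\rho'=\pm$,
$$\varpi_{\rho\rho'}^{-1}\Big(\tfrac12\big(I+\rho(\hat P_+-\hat P_-)^{<N}\big)\mathsf W_\varepsilon Z-u\mathcal M_\rho^\tau\Big)\mathbf e_{\rho'}\simeq0.\tag{8.8}$$

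**Step 4: proof of (8.8) when $\lambda_0\le1$.** Here $N=1$, $\varpi\asymp1$ and $\varepsilon_*\asymp\sqrt\varepsilon$. On the half $s$, let $Z^s=V_0^s\chi\mathsf C$ be the solution with $\mathsf C=I$ at the outer end. Then $\mathsf C'=\mathsf R\mathsf C$, and $\chi$ removes the diagonal of $v_0^{-1}B_1v_0$ from $\mathsf R$. So $\mathsf R$ is $O(\Lambda^{-2})$ plus off-diagonal terms $e^{\pm2i\Theta_0}$ times bounded amplitudes of uniformly bounded variation.

Let $\mathsf G$ be the integral of $\mathsf R$ from the outer end. Integration by parts on $|Y_0|\ge1$ gives $\mathsf G=O(\sqrt\varepsilon/\Lambda)$. Since $((I-\mathsf G)\mathsf C)'=-\mathsf G\mathsf R\mathsf C$ and $\int\|\mathsf G\|\,dx=O(\varepsilon|\log\varepsilon|)$, we get $\mathsf C=I+O(\mathfrak r)$.

Commuting $\chi$ with $v_0^{-1}V_0^s$ costs $O(\sqrt\varepsilon/\Lambda)$. Therefore
$$\mathsf W_\varepsilon Z^s\simeq u\,v_0^{-1}V_0^s.\tag{8.9}$$
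Matching at $Y_0=0$ gives $Z^-=Z^+(S_0+O(\sqrt\varepsilon))$. Also $\vartheta=1+O(\sqrt\varepsilon)$. By (8.6), $Z=Z^-$ satisfies (8.8).

**Step 5: proof of (8.8) when $\lambda_0>1$.** Now $\mu\ge c\sqrt\varepsilon$. Define
$$\mu_\eta=\sqrt{b_\eta c_\eta}=\mu+\eta\mu_1+O(\varepsilon^2/\mu),\qquad\mathsf D_\eta=\operatorname{diag}(1,\mu_\eta/b_\eta)=I+O(\varepsilon/\mu).$$
The points $(y_\eta,\mu_\eta)/\sqrt\varepsilon$ lie within $O(\sqrt\varepsilon)$ of $(Y_0,\beta_0)$. Choose $L$ so that they lie in the polydisc of Lemma 4.1 with its radii halved. By Cauchy's estimate, a holomorphic function that stays within $\epsilon$ of a constant on the polydisc varies by $O(\sqrt\varepsilon\Lambda\epsilon)$ over these points.

*Exact solutions.* Put $(Y,\beta)=(y_\varepsilon,\mu_\varepsilon)/\sqrt\varepsilon$. Then $Z^s=\mathsf D_\varepsilon V^s(Y,\beta)$ solves the block system exactly, and we take $Z=Z^-$. Taylor's formula gives
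$$\Theta(Y,\beta)=\Theta_0+\Theta_1+O(\varepsilon|\log\varepsilon|),\qquad e^{-\lambda}=\vartheta e^{-\lambda_0}(1+O(\varepsilon)).$$
In passing from $(Y_0,\beta_0)$ to $(Y,\beta)$:

- $\xi_\pm$ and $v^{-1}V^s$ change by $O(\sqrt\varepsilon/\Lambda)$;
- $\Xi^s$ changes by $O(\mathfrak r)$, by (4.3);
- $S_{\pm\pm}$ changes by $O(\varepsilon/\mu)$, by (4.1) at $Y_0=0$.

On each half of $J_r$, the matrix $(\xi_+,\xi_-)$ is within $O(\beta_0/\Lambda)$ of a fixed signed permutation matrix. So $\mathsf D_\varepsilon$ multiplies its columns by constants $1+O(\varepsilon/\mu)$, up to $O(\sqrt\varepsilon/\Lambda)$. This proves (8.9) in the present case.

*Comparison of the truncations.* Let
$$f_k(\eta)=W_\eta\big(\mathsf D_\eta\Sigma_k(y_\eta,\mu_\eta)\mathsf D_\eta^{-1}\oplus0\big)W_\eta^{-1},\qquad|\eta|\le8\varepsilon.$$
By uniqueness of the formal projectors, and since $N\le M$, the series $\hat P_+-\hat P_-$ agrees with $\sum_{k<N}\eta^kf_k(\eta)$ modulo $\eta^N$.

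The Taylor remainder of order $N-k$ of $f_k$ at $\eta=\varepsilon$ is at most $2\cdot8^{k-N}\sup\|f_k-f_k(0)\|$. Homogeneity and (4.2) give
$$\varepsilon^k\sup\|f_k-f_k(0)\|\le C\,4^{N-k}e^{-\lambda_0}\mathfrak r\qquad(1\le k<N).$$
For $k=0$ the left side is $O(\sqrt\varepsilon/\Lambda)$, which satisfies the same bound. Summing over $k$,
$$(\hat P_+-\hat P_-)^{<N}=W_\varepsilon\big(\mathsf D_\varepsilon\Sigma^{<N}(Y,\beta)\mathsf D_\varepsilon^{-1}\oplus0\big)W_\varepsilon^{-1}+O(e^{-\lambda_0}\mathfrak r).$$

*Conclusion.* Up to $O(e^{-\lambda_0}\mathfrak r)$, the first matrix in (8.8) is therefore
$$\mathsf W_\varepsilon Z^s(\mathbf p_\rho+\rho e^{-\lambda}\Xi^s)S^s.$$
Since $\Xi^s=O(\langle Y_0\rangle^{-3/4})$, the estimates above let us replace it, within the accuracy of (8.8), by
$$u\,v_0^{-1}V_0^s\big(\mathbf p_\rho(S_0^s)^\tau+\rho\vartheta e^{-\lambda_0}\Xi_0^sS_0^s\big).$$

Compare this with $u\mathcal M_\rho^\tau$, using (8.6). In column $\rho'$, the first terms differ by $O(|\vartheta-1|\Lambda^{-2}\varpi_{\rho\rho'})$. The second terms differ only through $(\vartheta-1)e^{-\lambda_0}$ times the diagonal of $v_0^{-1}V_0^s\Xi_0^sS_0^s$. By Lemma 4.1, that diagonal is $O(\beta_0^{-1}\langle Y_0\rangle^{-3/4})$. Both differences are thus $O(\varpi_{\rho\rho'}\mathfrak r)$, and (8.8) follows.

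**Step 6: matching.** Set $w_n^{(0)}=\delta_{nj}+e^{-\Gamma/\varepsilon}$. At crossing $r$, put
$$w_\pm^{(r)}=w_\pm^{(r-1)}+e^{-\gamma_r/\varepsilon}w_\mp^{(r-1)},$$
and leave the other weights unchanged. Then $|a_n^{(r)}|\le Cw_n^{(r)}\le C'w_n$ and $\varpi_{\rho\rho'}w_{\rho'}^{(r)}\le w_\rho^{(r)}$.

We show by induction that, between $J_r$ and $J_{r+1}$,
$$\Pi_n\Psi=a_n^{(r)}u_n+O(\varepsilon_*w_n^{(r)}).\tag{8.10}$$
To the left of $J_1$ this follows from (8.5) and the condition at $-\infty$.

At the ends of $J_r$, the definition (3.2) differs from $\hat P_\pm^{<M}$ by a negligible error and by $(\hat P_++\hat P_-)^{<M}$ multiplied on the left by a matrix of size
$$O\Big(\sum_{N\le k<M}(C_1k\varepsilon)^k\Big)=O(\varepsilon e^{-N}).$$
Applied to $\Psi$, this difference is $O(\varepsilon w_\pm^{(r)})$.

On $J_r$, write the block part of $\Psi$ as $\mathsf W_\varepsilon Z\alpha$ plus a negligible error, with $\alpha$ constant. At the left end, (8.7), (8.8) and the induction hypothesis give
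$$|\alpha_\rho-a_\rho^{(r-1)}|\le C\varepsilon_*\big(w_\rho^{(r)}+|\alpha_\rho|+e^{-\lambda_0}|\alpha_{-\rho}|\big).$$
Dividing by $w_\rho^{(r)}$ and absorbing the last two terms, we obtain $\alpha_\rho=a_\rho^{(r-1)}+O(\varepsilon_*w_\rho^{(r)})$.

Now (8.7) and (8.8) give the Proposition on $J_r$, and (8.10) at its right end. The non-crossing modes were treated in Step 3. Finally, (8.5) propagates (8.10). It also gives the Proposition on the next interval, with $w_ng=\tilde{\mathbf c}-a_n^{(r)}\mathbf e_n$. ∎

### 8.4. Proof of Lemma 5.1

Let $E_I$ be the center of $I$. Under (GV), take $X_I$ so large that $|\partial_Ek_l|\ge c$ outside it. Under (U), take intervals of radius $C_3\sqrt\varepsilon$ around the zeros of the $y_r(\cdot,E_I)$, with $C_3$ large. Let $J$ be a component of $\mathbb R\setminus X_I$.

For $x\in J$, $k_l$ and $P_l$ are holomorphic in $|E-E_I|\le2\sqrt\varepsilon$, and on this disc
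$$\|P_l(E)-P_l(E_I)\|\le\tfrac12,\qquad\int_J\|P_l'\|\le C.$$
This needs checking only for the crossing modes on $J_r$. There $y_0,b_0,c_0$ move by $O(\sqrt\varepsilon)$, and $|b_0|+|c_0|\le C\mu$ at $E_I$. Thus $y_0^2+b_0c_0$ changes by a factor $1+O(1/C_3)$. The explicit projectors of $B_0$ then give the first bound, and
$$\|P_\pm'\|\le C+C\frac{\mu+\sqrt\varepsilon}{y_r^2+\mu^2},$$
with the right side evaluated at $E_I$. This gives the second bound. Also $\partial_Ek_l=\operatorname{tr}(P_l\partial_EH)$ is bounded on the disc.

Fix $x_J\in J$ and solve $\tilde\Phi'=P_l'\tilde\Phi$ with initial value $P_l(x_J,E)\Phi_l(x_J,E_I)$. Then $\tilde\Phi$ is bounded and holomorphic in $E$. For real $E$, $\Phi_l$ is a bounded $x$-independent multiple of $\tilde\Phi$, and we absorb that multiple into $f$.

Insert a smooth cutoff $\chi_1((E-E_I)/\sqrt\varepsilon)$, equal to $1$ on $I$, with $\chi_1$ supported in $(-1,1)$. For the resulting operator $T$, the kernel of $TT^*$ is
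$$\int\chi_1^2\,e^{-i\int_{x'}^xk_l/\varepsilon}\,\tilde\Phi(x,E)\tilde\Phi(x',E)^*\,dE.$$
In the variable $(E-E_I)/\sqrt\varepsilon$, the derivative of the phase has modulus at least $c|x-x'|/\sqrt\varepsilon$. By Cauchy's estimates, its higher derivatives are $O(|x-x'|/\sqrt\varepsilon)$, and those of the amplitude are bounded. Two integrations by parts bound the kernel by $C\sqrt\varepsilon\langle(x-x')/\sqrt\varepsilon\rangle^{-2}$. Schur's test gives $\|T\|^2\le C\varepsilon$. ∎

### 8.5. Proof of Theorem 6.1

Insert Proposition 4.1 into $\phi_n^\sharp$ and consider one interval $I$. We have $\|g\|_{L^2(X_I)}=O(\varepsilon^{3/4})$. For fixed $\delta$ this holds because $\varepsilon_*=O(\varepsilon^{3/4})$. Under (U) it holds because $|X_I|=O(\sqrt\varepsilon)$.

By Minkowski's inequality, $R$ and the part of $ug$ on $X_I$ contribute at most
$$C\varepsilon^{3/4}\|Qw_n\|_{L^1(I)}\le C\varepsilon\|Qw_n\|_{L^2(I)}.$$

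Cut $\mathbb R\setminus X_I$ at the ends of the $J_r$. On each piece, write $g(x,E)=g(x_0,E)+\int_{x_0}^x\partial_xg(x',E)\,dx'$. Apply Lemma 5.1 for each $x'$, and then Minkowski's inequality. This part contributes at most
$$C\sqrt\varepsilon\,(\sqrt\varepsilon+\varepsilon)\|Qw_n\|_{L^2(I)}.$$
Time enters only through a factor of modulus one, so (6.1) follows.

Each $\gamma_r$ is holomorphic in $E$. As $\delta\to0$, it converges to a function that is non-negative on $\Delta$ and vanishes at $E_0$. Hence, for small $\delta$, each $G+\gamma_\omega$ has a unique interior minimum, at a point $E_\omega$. It exceeds that minimum by at least $c(E-E_\omega)^2$, uniformly in $\delta$. The same is true of $G+\Gamma$. The sum in (6.1) is therefore $O(\varepsilon^{1/4}e^{-\alpha_n/\varepsilon})$, which gives (6.2). ∎

### 8.6. Proofs of the corollaries

For fixed $\delta$, $\beta_0\asymp\varepsilon^{-1/2}$. Lemma 4.1 and (8.6) give $S_{\pm\pm}=1+O(\varepsilon)$ and
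$$\mathcal M_\rho\mathbf e_\rho=\mathbf e_\rho+O(\varepsilon),\qquad\mathcal M_\rho\mathbf e_{-\rho}=S_{\rho,-\rho}\big(\mathcal E(Y_0)\mathbf e_\rho+O(\mathfrak r)\big).$$
Proposition 4.1 therefore holds with leading term $\sum_\omega\tau_\omega\prod_{r\in\omega}\mathcal E_r\,u_n$. The argument of Section 8.5 proves Corollary 6.1.

For Corollary 6.2, let $\phi^\infty$ be (6.3) with each $\mathcal E_r$ replaced by $1$, and with $u_n$ replaced by its plane-wave asymptote at $+\infty$. We omit the factor $e^{-\alpha_n/\varepsilon}$ from the following bounds.

On $x\le1/\varepsilon$, integrate by parts once in $E$. The amplitudes are bounded and have bounded variation. For $-tE_n'(k^*)\ge C/\varepsilon$, both (6.3) and $\phi^\infty$ are thus $O(\varepsilon/(|t|+|x|))$. Here we use that (6.3) vanishes to the left of $J_1$. Their $L^2$ norms on this set are $O(\varepsilon^{3/2})$.

On $x\ge1/\varepsilon$, the amplitude
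$$e^{i\int_x^\infty(k_n-k_n(+\infty))/\varepsilon}\varphi_n(x)-\varphi_n(+\infty)$$
vanishes at infinity. Its $x$-derivative is $O(\varepsilon^{-1}x^{-5/2})$, which has integral $O(\sqrt\varepsilon)$. Minkowski's inequality and Plancherel's formula bound the difference between (6.3) and $\phi^\infty$ by $O(\varepsilon^{5/4})$.

Finally, Taylor's formula shows that the integrands of $\phi^\infty$ and $\phi^{\rm free}$, as functions of $k$, differ by
$$O\big((|k-k^*|+|k-k^*|^3/\varepsilon)\,e^{-c(k-k^*)^2/\varepsilon}\big).$$
Plancherel's formula again gives $O(\varepsilon^{5/4})$. This proves the first assertion.

By [JM, Proposition 5.1 and Corollary 5.1], $\phi_n$ differs by $O(|t|^{-s})$, in the time direction considered, from the free wave built with the exact coefficient $(u^{-1}\Psi)_n(+\infty)$. Proposition 4.1 shows that this coefficient is $\tau_\omega+O(\varepsilon^{3/4}w_n)$. Hence (1.2) holds with $p=5/4$.

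For $F=E-E^*$, we have $\phi^{\rm free}=0$, whereas Plancherel's formula gives $\|\phi^\infty\|\asymp\varepsilon^{5/4}$. Letting $|t|\to\infty$ proves optimality. ∎

### 8.7. Proofs of Propositions 7.1 and 7.2

The pointwise bounds in Proposition 4.1, in the form obtained in Section 8.6, show that $\phi_n^\sharp$ equals (6.3) up to $O(\varepsilon e^{-\alpha_n/\varepsilon})$. Put $E=E^*+\sqrt\varepsilon\varsigma$. Expand $\mathsf S_x$ to second order and $y_r$ to first order, and freeze $F\mathsf a\varphi_n$. This adds an error of the same size, uniformly in $t$.

Since $\mathcal E$ is the normal distribution function of variance $\pi/8$,
$$\int_{\mathbb R}e^{-\mathsf s\varsigma^2/2-iT\varsigma}\mathcal E(Y+\dot y\varsigma)\,d\varsigma=\sqrt{\frac{2\pi}{\mathsf s}}\,e^{-T^2/(2\mathsf s)}\,\mathcal E\!\left(\frac{Y-i\dot yT/\mathsf s}{\sqrt{1+8\dot y^2/(\pi\mathsf s)}}\right)$$
for $\operatorname{Re}\mathsf s>0$. This proves Proposition 7.1.

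In Proposition 7.2, $\mathbf c=u^{-1}\Psi$ does not depend on $E$. It satisfies $\mathbf c_2'=A_{21}e^{i\int(k_2-k_1)/\varepsilon}\mathbf c_1$, with
$$|A_{21}|=\frac{\delta f'}{2(f^2+\delta^2)}\asymp\langle x\rangle^{-4}.$$
As in Step 2 of Section 8.3, $\mathbf c=\mathbf e_1+O(\varepsilon)$. Two integrations by parts give, for $x\ge1/2$,
$$|\mathbf c_2(x)-\mathbf c_2(+\infty)|=\frac{\varepsilon|A_{21}|}{k_2-k_1}\,(1+O(\varepsilon)).$$
Moreover $\mathbf c_2(+\infty)=O(e^{-\gamma_1/\varepsilon})$. Finally, $|\phi_2|=|\mathbf c_2|\,\big|\int_\Delta Qe^{iE(x-t)/\varepsilon}dE\big|$, and the last factor is at least $c\sqrt\varepsilon$ for $|x-t|\le\sqrt\varepsilon$. Integrating over that interval proves the claim. ∎
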